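\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbf G}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bk}{\mathbf k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wH}{\widetilde H}
\newcommand{\oM}{\overline M}

\title[Higher savings for multiplicities]{Higher savings for multiplicities of cohomological automorphic forms}
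\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an Iwasawa module of codimension $c$ over a product of copies of $\SL_2(\ZZ_p)$ saves $\lceil c/2\rceil$ powers of the weight in the multiplicities of its algebraic quotients, and that the constant $1/2$ is optimal. For an arbitrary split semisimple group we obtain a saving of $c/3$ powers. It follows that the Calegari--Emerton conjecture, at a non-Eisenstein maximal ideal, gives a saving for cohomological automorphic forms which is proportional to the defect $l_0$. The proof for $\SL_2$ computes the Casimir operators at critical radii, chosen on a different scale in each factor.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Fix a number field $F$ having $r_1$ real and $r_2$ complex places, and put $r=[F:\QQ]$. A compact open subgroup $K_f\subset\SL_2(\mathbb A_F^\infty)$ determines a locally symmetric space $Y(K_f)$. A weight is a tuple $\bk\in\NN^r$, indexed by the embeddings of $F$ in $\mathbb C$. We write
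\[
W_\bk=\boxtimes_{i=1}^r\Sym^{k_i},\qquad \Delta(\bk)=\prod_{i=1}^r(k_i+1),\qquad m(\bk)=1+\min_i k_i .
\]
Denote by $S_\bk(K_f)$ the cuspidal cohomology of $Y(K_f)$ with coefficients in $W_\bk$, taken in its lowest degree $r_1+r_2$.

The trivial bound for $\dim S_\bk(K_f)$ is $O(\Delta(\bk))$, which is $O(k^r)$ in parallel weight $k$. Suppose that $r_2>0$. Finis, Grunewald and Tirao \cite{FGT10} saved a logarithm for imaginary quadratic $F$. Marshall \cite{Mar12} lowered the exponent $r$ to $r-1/3+\epsilon$, Hu \cite{Hu21} lowered it to $r-1/2+\epsilon$, and Fu \cite{Fu24} proved
\begin{equation}\label{fu}
\dim S_\bk(K_f)\ll_{K_f}\Delta(\bk)/m(\bk).
\end{equation}
Fu's method has since been applied to arbitrary subgroups of products of $\SL_2$ in \cite{GS24}, and related estimates in higher rank appear in \cite{Zeh26}.

The bound \eqref{fu} is sharp for imaginary quadratic fields. However, it saves a single power however many complex places there are. The reason is that its local input concerns torsion Iwasawa modules, while completed homology is expected to have codimension $r_2$. This paper determines what higher codimension implies in the weight aspect.

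We need notation for a general connected semisimple group $\GG$ over $\QQ$. Let $K_\infty$ be a maximal compact subgroup of $\GG(\mathbb R)$, and put
\[
l_0=\operatorname{rank}\GG(\mathbb R)-\operatorname{rank}K_\infty,\qquad q_0=\tfrac12(\dim Y(K_f)-l_0).
\]
For $\GG=\mathrm{Res}_{F/\QQ}\SL_2$ these are $r_2$ and $r_1+r_2$. Fix an odd prime $p$, an isomorphism $\mathbb C\simeq\overline\QQ_p$, and a neat open subgroup $K^pG\subset K_f$, with $G\subset\GG(\QQ_p)$. Let $\wH_j$ be the completed homology of tame level $K^p$, with $p$ inverted. It is a finitely generated module over $\QQ_p[[G]]=\ZZ_p[[G]][1/p]$. The \emph{codimension} of such a module $M$ is the least $c$ with $\mathrm{Ext}^c(M,\QQ_p[[G]])\ne0$. Let $\TT$ be the spherical Hecke algebra over $\ZZ_p$ away from $p$ and the level, and let $\fm$ be a maximal ideal of $\TT$ with finite residue field.

\begin{conj}[Calegari--Emerton; see \cite{CE12}, \cite{Eme14}, \cite{GN22}]\label{CE}
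If $\fm$ is non-Eisenstein, then $\wH_{j,\fm}=0$ for $j\neq q_0$, and $\wH_{q_0,\fm}$ has codimension at least $l_0$.
\end{conj}

Our global result is the following.

\begin{thm}\label{global}
Let $\GG=\mathrm{Res}_{F/\QQ}\SL_2$, and let $p$ split completely in $F$. Suppose that $\wH_{j,\fm}=0$ for $j<q_0$ and that $\wH_{q_0,\fm}$ has codimension at least $c$. Then
\[
\dim S_\bk(K_f)_\fm\ll\Delta(\bk)/m(\bk)^{\lceil c/2\rceil}\qquad(\bk\in\NN^r).
\]
\end{thm}

\begin{cor}\label{cor}
If Conjecture \ref{CE} holds at $\fm$, then in parallel weight $k\geq1$
\[
\dim S_\bk(K_f)_\fm\ll k^{\,r-\lceil r_2/2\rceil}.
\]
\end{cor}

There is a version for every group. Let $N$ be the number of positive roots of $\GG_{\mathbb C}$, and let $W_\lambda$ be the irreducible representation of highest weight $\lambda$. Let $|\lambda|$ be one plus the sum of the coordinates of $\lambda$ in the fundamental weights. Then $\dim W_\lambda\asymp|\lambda|^N$ as long as these coordinates have comparable size.

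\begin{thm}\label{global G}
Let $\GG$ be split over $\QQ_p$. Suppose that $\wH_{j,\fm}=0$ for $j<q_0$ and that $\wH_{q_0,\fm}$ has codimension at least $c$. Then
\[
\dim H_{q_0}(Y(K_f),W_\lambda)_\fm\ll|\lambda|^{N-c/3}.
\]
\end{thm}

For $\SL_n$ over $\QQ$, Conjecture \ref{CE} therefore gives a saving of $\frac13\lfloor\frac{n-1}2\rfloor$ powers.

We should be clear about the scope of these statements. They go beyond a saving of one power only when $c\geq3$, respectively $c\geq4$, and we do not prove such lower bounds on the codimension. So we do not improve \eqref{fu} unconditionally. Nor do we find the true order of growth of $\dim S_\bk(K_f)$.

The unconditional content of the paper lies in the next two theorems.

\begin{thm}\label{local}
Let $p$ be odd and let $G$ be a compact open subgroup of $\SL_2(\QQ_p)^r$.
\begin{enumerate}
\item If $M$ is a finitely generated $\QQ_p[[G]]$-module of codimension at least $c$, then
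\[
\dim H_0(G,M\otimes W_\bk)\ll_M\Delta(\bk)/m(\bk)^{\lceil c/2\rceil}\qquad(\bk\in\NN^r).
\]
\item If $p\geq5$ and $0\leq c\leq r$, there is such an $M$ for which the left hand side is $\gg k^{\,r-\lceil c/2\rceil}$ in every parallel weight $k$.
\end{enumerate}
\end{thm}

\begin{thm}\label{local G}
Let $\GG$ be a split semisimple group over $\QQ_p$ and let $G\subset\GG(\QQ_p)$ be compact open. If $M$ is a finitely generated $\QQ_p[[G]]$-module of codimension at least $c$, then for all dominant weights $\lambda$
\[
\dim H_0(G,M\otimes W_\lambda)\ll_M|\lambda|^{N-c/3}.
\]
\end{thm}

The case $c=1$ of Theorem \ref{local} is the key estimate of \cite{Fu24}, which we do not use. That case suggests that codimension $c$ might save $c$ powers. Part (2) shows that this is false. Its basic example, a module of codimension two over two factors which saves only one power, is modelled on quadratic base change.

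Theorem \ref{local G} is proved in \S\ref{growth}. We adapt an idea of Marshall \cite{Mar12}, who related the reduction of a lattice in $\Sym^k$ to functions on $\mathbb P^1(\ZZ/p^n)$. We use the points of the flag variety over a cubic extension of $\QQ_p$, where a small $G$ has free orbits.

For Theorem \ref{local} we follow \cite{Fu24} in estimating a quotient of $\End(W_\bk)$. In place of the completed enveloping algebra, we work in a distribution algebra whose radii are close to $1$. Symbols of Casimir operators at such radii were used to bound Gelfand--Kirillov dimensions in \cite{DPS23} and \cite{Sor26}. From \cite{Sor26} we take the idea of choosing a radius at which this symbol has several terms. The new step is to put the $r$ radii on widely separated scales. The support of $M$ then becomes stable under $r$ independent dilations (\S\ref{algebra}), while the Casimir equations are not stable under any of them. A transversality argument (\S\ref{casimir}) gives the constant $1/2$. We finish the proof in \S\ref{local app}, and \S\ref{global app} contains the global statements.

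\section{Algebraic preliminaries}\label{algebra}

Let $G$ be a uniform pro-$p$ group. Put $\Lambda=\ZZ_p[[G]]$ and $\Omega=\FF_p[[G]]$, and let $\fn$ be the maximal ideal of $\Omega$. The \emph{dimension} of a non-zero finitely generated $\Omega$-module $\oM$ is the integer $\delta$ with $\dim_{\FF_p}\oM/\fn^n\oM\asymp n^\delta$. The augmentation ideal of $\FF_p[G/G^{p^n}]$ is nilpotent of order at most $p^n\dim G$. Hence the coinvariants satisfy
\begin{equation}\label{coinv}
\dim_{\FF_p}\oM_{G^{p^n}}\ll p^{n\delta}.
\end{equation}

We use the following standard facts; see \cite[Appendix A]{GN22}, \cite[\S3]{DPS23} and \cite[\S3.1]{Pan26}. Let $M^\circ$ be a finitely generated $\Lambda$-module without $p$-torsion. Then $M^\circ[1/p]$ has codimension $c$ if and only if $M^\circ/p$ has dimension $\dim G-c$. Codimension does not decrease on passing to subquotients. It is unchanged by restriction to, and induction from, an open subgroup.

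In the rest of this section $p$ is odd and $G=\prod_{i=1}^rG_i$, where each $G_i$ is the kernel of $\SL_2(\ZZ_p)\to\SL_2(\FF_p)$. Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. For $X\in\{e,h,f\}$ put
\[
b_{i,X}=\exp(pX)-1\in\ZZ_p[G_i].
\]
Elements of $\Lambda$ and $\Omega$ have unique expansions in the ordered monomials $b^\alpha$, for $\alpha\in\NN^{3r}$. The \emph{multidegree} $\deg\alpha\in\NN^r$ records the total degree in each block of three variables. For $s\in(\QQ\cap(0,1))^r$, put
\[
v_s\Big(\sum a_\alpha b^\alpha\Big)=\min_\alpha\big(v_p(a_\alpha)+s\cdot\deg\alpha\big).
\]
On $\Omega$ we use the same formula, with the trivial valuation on $\FF_p$.

When $r=1$, a theorem of Schneider and Teitelbaum \cite[Thm 4.5]{ST03} says that $v_s$ is a valuation, and that its graded ring is a commutative polynomial ring on the symbols of the $b_{1,X}$. Different factors commute, so for every $r$ we get
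\begin{equation}\label{mult}
v_s(b^\alpha b^\beta-b^{\alpha+\beta})>s\cdot\deg(\alpha+\beta)
\end{equation}
in $\Lambda$, and hence also in $\Omega$.

Let $\FF_p[x]$ be the polynomial ring in $3r$ variables $x_{i,X}$. For $0\ne u\in\Omega$, let $d(u)$ be the lexicographically smallest multidegree occurring in $u$. Let $\ini(u)\in\FF_p[x]$ be the part of $u$ of that multidegree, with $b$ replaced by $x$. We say that $s$ is \emph{adapted} to $u$ if $s\cdot d>s\cdot d(u)$ for every $d\in\NN^r$ which is lexicographically larger than $d(u)$. It is enough that
\[
s_i>\sum_{l>i}s_l\,d(u)_l\qquad(1\le i\le r).
\]
Thus $s$ is adapted to $u$ once all the ratios $s_{i+1}/s_i$ are small.

\begin{lem}\label{initial}
Let $I\subset\Omega$ be a left ideal such that $\Omega/I$ has dimension at most $\delta$. Let $J\subset\FF_p[x]$ be the ideal generated by the $\ini(u)$ with $0\ne u\in I$. Then $J$ is multihomogeneous, and $\FF_p[x]/J$ has Krull dimension at most $\delta$.
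\end{lem}

\begin{proof}
The first claim is clear. For the second we use Hironaka's division argument. Choose $u_1,\dots,u_t\in I$ whose initial forms generate $J$, and choose $s$ adapted to all of them. Let $\Sigma$ be a set of exponents such that the $x^\alpha$ with $\alpha\in\Sigma$ form a basis of $\FF_p[x]/J$. Let $\Omega_\Sigma\subset\Omega$ be the space of series supported on $\Sigma$. We have $I\cap\Omega_\Sigma=0$, because the initial form of a non-zero element of $\Omega_\Sigma$ does not lie in $J$.

Take $0\neq u\in\Omega$. Its part of lowest $s$-degree can be written as $\sum_j\bar a_j\,\ini(u_j)+\bar\rho$, where every term is homogeneous of that $s$-degree and $\bar\rho$ is supported on $\Sigma$. Replace $x$ by $b$ in $\bar a_j$ and $\bar\rho$ to obtain $a_j$ and $\rho$. By \eqref{mult} and the choice of $s$,
\[
v_s\Big(u-\sum_ja_ju_j-\rho\Big)>v_s(u).
\]
The values of $v_s$ form a discrete set and $\Omega$ is complete, so we may iterate and pass to the limit. This shows that $\Omega=I\oplus\Omega_\Sigma$, and that the projection to $\Omega_\Sigma$ does not decrease $v_s$.

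It follows that the $b^\alpha$ with $\alpha\in\Sigma$ and $s\cdot\deg\alpha<T$ are linearly independent modulo $I+\{v_s\geq T\}$. This subspace contains $I+\fn^n$ as soon as $n\min_is_i\geq T$. So there are $O(T^\delta)$ such exponents, which gives the bound on the Krull dimension.
\end{proof}

\begin{lem}\label{count}
Let $\FF$ be a field and let $\mathfrak b\subset\FF[x]$ be an ideal with $\dim\FF[x]/\mathfrak b\leq 2r-a$. Suppose that for each $i$ it contains a non-zero polynomial in $x_{i,e},x_{i,h},x_{i,f}$ alone. Then
\[
\dim_\FF\FF[x]\big/\big(\mathfrak b+(x_{i,X}^{k_i+1})_{i,X}\big)\ll_{\mathfrak b}\Delta(\bk)^2/m(\bk)^a .
\]
\end{lem}

\begin{proof}
Fix a monomial order. The monomials outside the initial ideal of $\mathfrak b$ form a basis of $\FF[x]/\mathfrak b$. This basis is a finite union of sets of the form
\[
x^\alpha\cdot\{\text{monomials in the variables of }S\},\qquad |S|\leq2r-a.
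\]
The initial ideal contains a monomial in the $i$-th block, so $S$ contains $d_i\leq2$ variables of that block. The quotient in the statement is spanned by the basis monomials whose exponents in the $i$-th block are at most $k_i$, for all $i$. Each of the sets above contributes at most
\[
\prod_i(k_i+1)^{d_i}=\Delta(\bk)^2\prod_i(k_i+1)^{d_i-2}\leq\Delta(\bk)^2/m(\bk)^a
\]
of them.
\end{proof}

\section{Growth of algebraic quotients for semisimple groups}\label{growth}

In this section $\GG$ is split semisimple over $\QQ_p$, with Lie algebra $\mathfrak g$ and flag variety $\mathcal B$. Let $E/\QQ_p$ be the unramified extension of degree $3$, and put $q=p^3$. We begin with a classical fact about integer-valued polynomials.

\begin{lem}\label{fermat}
Let $P\in E[z_1,\dots,z_N]$ have degree less than $q^n$ in each variable, and suppose that $P(\cO_E^N)\subset\cO_E$. Then $P(z)$ modulo $p$ depends only on $z\in\cO_E^N$ modulo $p^n$.
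\end{lem}

\begin{proof}
Put $\theta(z)=(z^q-z)/p$. It maps $\cO_E$ to itself, and $|\theta(z)-\theta(z')|=p|z-z'|$ when $z\equiv z'$ modulo $p$. Let $\theta_j$ be its $j$-th iterate. Then $(\theta_0,\dots,\theta_{n-1})$ induces an injection, and so a bijection, $\cO_E/p^n\to\FF_q^n$.

The products $\prod_{j<n}\theta_j^{a_j}$ with $0\leq a_j<q$ have degrees $0,1,\dots,q^n-1$. Their reductions form a basis of the $\FF_q$-valued functions on $\cO_E/p^n$. Taking products over the $N$ variables gives a basis of the polynomials in question, with linearly independent reductions. So $P$ is an $\cO_E$-linear combination of this basis, and the claim follows.
\end{proof}

Identify the big cell of $\mathcal B$ with $\mathbb A^N$.

\begin{lem}\label{free}
There is a point $z_0\in E^N\subset\mathcal B(E)$ whose stabiliser in $\mathfrak g$ is zero.
\end{lem}

\begin{proof}
Let $\sigma$ generate $\mathrm{Gal}(E/\QQ_p)$. The stabiliser of $z$ lies in the intersection of the three Borel subalgebras attached to $z$, $\sigma z$ and $\sigma^2z$. The triples $(z,\sigma z,\sigma^2z)$ with $z\in E^N$ are Zariski dense in $\mathcal B_E^3$, and having zero intersection is an open condition. It remains to exhibit one triple of Borel subalgebras with zero intersection.

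Take opposite Borel subalgebras $\mathfrak b,\mathfrak b^-$, meeting in $\mathfrak t$. As the third take $\exp(\mathrm{ad}\,Y)\mathfrak b$, where $Y$ is the sum of the negative simple root vectors. If $H\in\mathfrak t$ and $\exp(-\mathrm{ad}\,Y)H\in\mathfrak b$, then $[Y,H]=0$. So every simple root vanishes on $H$, and $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local G}]
The dual of $H_0(G,M\otimes W_\lambda)$ is $\Hom_G(M,W_\lambda^*)$, and duality preserves $|\lambda|$. So it suffices to bound $\dim\Hom_G(M,W_\lambda)$. Shrinking $G$ can only enlarge this space. We may therefore assume that $\GG$ is simply connected and that $G=\exp(\mathfrak g_0)$ is uniform, for a lattice $\mathfrak g_0\subset\mathfrak g$ as small as we wish. Give $\mathfrak g$ the norm with unit ball $\mathfrak g_0$.

By the Borel--Weil theorem, restriction to the big cell identifies $W_\lambda$ with a space of polynomials on $\mathbb A^N$. The action has the form
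\[
(gP)(z)=\prod_ij_i(g,z)^{\lambda_i}\,P(g^{-1}z).
\]
Here the $j_i$ are the automorphy factors of the fundamental representations, and $j_i(1,z)=1$. Since $W_\lambda$ is irreducible, it is spanned by products of elements of the fundamental representations. Its elements therefore have degree at most $C|\lambda|$, with $C$ independent of $\lambda$.

By Lemma \ref{free}, there is a ball $Z\subset E^N$ around $z_0$ such that the derivative $\mathfrak g\to E^N$ of the orbit map is injective at every $z\in Z$. After an affine change of coordinates, $Z=\cO_E^N$. The action is analytic and $Z$ is compact. So after shrinking $G$ we may assume that:
\begin{itemize}
\item $G$ preserves $Z$ and acts on it by isometries;
\item $j_i(g,z)\in1+p\cO_E$ for all $g\in G$ and $z\in Z$;
\item for some $a\in\NN$ we have $p^{-a}|\xi|\leq|\exp(\xi)z-z|\leq p^a|\xi|$ for all $\xi\in\mathfrak g_0$ and $z\in Z$.
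\end{itemize}
For $n\geq a$, the group $G$ then acts on $Z_n=(\cO_E/p^n)^N$, and every stabiliser lies between $G^{p^{n+a}}$ and $G^{p^{n-a}}$. In particular there are $O(p^{3nN-n\dim G})$ orbits.

Let $n\geq a$ be minimal with $q^n>C|\lambda|$, so that $p^{3n}\asymp|\lambda|$. Put
\[
L=\{P\in W_\lambda\otimes E:\ P(Z)\subset\cO_E\}.
\]
This is a $G$-stable lattice. By Lemma \ref{fermat} and the congruence on the $j_i$, the reduction $L/pL$ embeds equivariantly in the permutation module $C(Z_n,\FF_q)$.

Choose a finitely generated $\Lambda$-lattice $M^\circ\subset M$ and put $\oM=M^\circ/p$. The $\cO_E$-module $\Hom_\Lambda(M^\circ,L)$ is free of rank $\dim\Hom_G(M,W_\lambda)$, and its reduction modulo $p$ injects into $\Hom_\Lambda(\oM,L/pL)$. An orbit with stabiliser $H$ contributes $\dim_{\FF_p}\oM_H$ to the dimension of $\Hom_\Lambda(\oM,C(Z_n,\FF_q))$. Hence \eqref{coinv} gives
\[
\dim\Hom_G(M,W_\lambda)\ll p^{3nN-n\dim G}\cdot p^{n(\dim G-c)}\asymp|\lambda|^{N-c/3}.\qedhere
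\]
\end{proof}

\section{Casimir operators at critical radii}\label{casimir}

We return to the group $G=\prod_iG_i$ of \S\ref{algebra}. Choose integers $n_i\geq0$, and put
\begin{equation}\label{critical}
q_i=p^{n_i},\qquad s_i=\frac1{q_i(p-1)}.
\end{equation}
Let $K/\QQ_p$ be a finite extension containing elements $\pi_i$ with $\pi_i^{q_i(p-1)}=p$. Write $\cO$, $\varpi$ and $\FF$ for its ring of integers, a uniformiser and its residue field. Put $x_{i,X}=b_{i,X}/\pi_i$, and define
\[
D^\circ=\Big\{\sum_\alpha a_\alpha x^\alpha:\ a_\alpha\in\cO,\ a_\alpha\to0\Big\},\qquad D=D^\circ[1/p].
\]
By \eqref{mult}, $D^\circ$ is a $\varpi$-adically complete ring containing $\Lambda$, and $D^\circ/\varpi$ is the commutative polynomial ring $\FF[x]$.

On the standard lattice of $W_\bk$, each $b_{i,X}$ acts by a matrix divisible by $p$. So $x_{i,X}$ acts by a matrix divisible by $\varpi$, and the action of $\Lambda$ extends to a continuous homomorphism
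\[
D\longrightarrow\End_K(W_\bk\otimes K).
\]
This map is surjective, because $W_\bk$ is an absolutely irreducible representation of $G$. Let $\mathfrak a_\bk$ be the intersection of its kernel with $D^\circ$. Then $D^\circ/\mathfrak a_\bk$ is a finitely generated $\cO$-module.

For a triple $y=(y_e,y_h,y_f)$ in characteristic $p$, define
\[
Q(y)=\tfrac12y_h^2+2y_ey_f,\qquad \Phi(y)=Q(y_e+y_e^p,\ y_h+y_h^p,\ y_f+y_f^p).
\]
We write $x_i$ for the triple $(x_{i,e},x_{i,h},x_{i,f})$.

\begin{prop}\label{symbol}
For every $\bk\in\NN^r$, the image of $\mathfrak a_\bk$ in $\FF[x]$ contains $x_{i,X}^{k_i+1}$ and $\Phi(x_i)^{q_i}$ for all $i$ and $X$.
\end{prop}

\begin{proof}
The characteristic polynomial of $x_{i,X}$ on $\Sym^{k_i}$ is congruent to $T^{k_i+1}$ modulo $\varpi$. This gives the first claim.

For the second, we drop the index $i$. The element $\ell_X=p^{-1}\log(1+b_X)$ of $D$ acts on $\Sym^k$ as $X$ does. Put $\gamma=\pi^q/(pq)$. Then
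\[
\gamma^{-1}\ell_X=\sum_{j\geq1}(-1)^{j-1}\,\frac{q\,\pi^{j-q}}{j}\,x_X^j .
\]
Suppose that $v_p(j)=n+u$. Then the $j$-th coefficient has valuation at least
\[
\frac{p^u-1}{p-1}-u,
\]
with equality only if $j=p^{n+u}$. This quantity vanishes for $u=0,1$ and is positive for all other integers $u$. The coefficients for $j=q$ and $j=pq$ are both equal to $1$. Therefore $\gamma^{-1}\ell_X$ lies in $D^\circ$, and it reduces to $(x_X+x_X^p)^q$.

The element
\[
\gamma^{-2}\Big(\tfrac12\ell_h^2+\ell_e\ell_f+\ell_f\ell_e-\tfrac12k(k+2)\Big)
\]
kills $\Sym^k$. Since $v_p(\gamma)=\frac1{p-1}-1-n<0$, the scalar $\gamma^{-2}k(k+2)/2$ is divisible by $\varpi$. So this element lies in $\mathfrak a_\bk$. As $Q$ has coefficients in $\FF_p$, its reduction is $\Phi(x)^q$.
\end{proof}

The equation $\Phi=0$ does not depend on $\bk$, and it is not homogeneous. The next lemma makes use of the second property.

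\begin{lem}\label{transverse}
Let $V\subset(\mathbb A^3)^r$ be a closed subset over $\overline\FF_p$ of dimension at most $\delta$. Suppose that $V$ is stable under the action of $\mathbb G_m^r$ which scales the $r$ blocks independently. Then
\[
\dim\big(V\cap\{\Phi(x_1)=\dots=\Phi(x_r)=0\}\big)\leq\frac{\delta+r}2 .
\]
\end{lem}

\begin{proof}
We have
\[
\Phi(ty)=t^2Q(y)+t^{p+1}B(y)+t^{2p}Q(y)^p,\qquad B(y)=y_h^{p+1}+2(y_ey_f^p+y_e^py_f).
\]
So $\Phi(ty)$ is a non-zero polynomial in $t$, unless $y$ lies in the cone $C=\{Q=B=0\}$. The quadric $Q=0$ is irreducible. At its point $(1,2u,-u^2)$ the value of $B$ is $-2(u^p-u)^2$. Thus $B$ does not vanish identically on the quadric, and $\dim C=1$.

Let $Y$ be an irreducible component of the intersection. Let $A$ be the set of $i$ for which the $i$-th projection of $Y$ is not contained in $C$. Every projection of $Y$ lies in the surface $\Phi=0$, so
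\begin{equation}\label{first}
\dim Y\leq2|A|+(r-|A|)=r+|A|.
\end{equation}

Let $Y'\subset Y$ be the dense open subset where $x_i\notin C$ for all $i\in A$. Consider the morphism
\[
\mathbb G_m^A\times Y'\longrightarrow V,\qquad(t,x)\longmapsto t^{-1}x .
\]
If $(t,x)$ maps to $y$, then for $i\in A$ we have $y_i\notin C$ and $\Phi(t_iy_i)=0$. This leaves finitely many choices for $t$, and $x=ty$. The morphism therefore has finite fibres, and
\begin{equation}\label{second}
\dim Y+|A|\leq\delta .
\end{equation}
Adding \eqref{first} and \eqref{second} gives the lemma.
\end{proof}

\section{Local applications: the optimal saving for $\SL_2$}\label{local app}

By restricting to an open subgroup, inducing, and using Frobenius reciprocity, we reduce both parts of Theorem \ref{local} to the group $G=\prod_iG_i$. Since $W_\bk$ is self-dual, $H_0(G,M\otimes W_\bk)$ is dual to $\Hom_G(M,W_\bk)$.

\begin{proof}[Proof of Theorem \ref{local} (1)]
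The dimension of $\Hom_G(M,W_\bk)$ is subadditive in short exact sequences. So we may assume that $M$ is generated by one element. Let $\widetilde I\subset\Lambda$ be the annihilator of this element, and let $I$ be the image of $\widetilde I$ in $\Omega$. The module $\Lambda/\widetilde I$ has no $p$-torsion, so $\Omega/I$ has dimension at most $3r-c$.

Let $J$ be the ideal of Lemma \ref{initial}. Choose $u_1,\dots,u_t\in I$ whose initial forms generate $J$, and lift them to $\tilde u_j\in\widetilde I$. Now choose $n_1$ large, and each $n_{i+1}-n_i$ large. We can then arrange that the tuple $s$ of \eqref{critical} is adapted to every $u_j$, and that $s\cdot d(u_j)<1$ for every $j$. These choices depend only on $M$. Put
\[
w_j=\tilde u_j\Big/\prod_i\pi_i^{d(u_j)_i}.
\]
The terms of $\tilde u_j$ whose coefficients are divisible by $p$ have $v_s\geq1>s\cdot d(u_j)$. Among the other terms, those outside the initial form have $v_s>s\cdot d(u_j)$, because $s$ is adapted. Hence $w_j$ lies in $D^\circ$ and reduces to $\ini(u_j)$.

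Consider the finitely generated $\cO$-module
\[
T_\bk=D^\circ\Big/\Big(\mathfrak a_\bk+\sum_jD^\circ w_j\Big).
\]
Then $T_\bk[1/p]$ is the quotient of $\End_K(W_\bk\otimes K)$ by the left ideal generated by the $\tilde u_j$. Its dimension is $\Delta(\bk)$ times the dimension of the common kernel of the $\tilde u_j$ on $W_\bk$. Evaluation at the generator embeds $\Hom_G(M,W_\bk)$ in this kernel. Therefore
\begin{equation}\label{reduce}
\Delta(\bk)\cdot\dim\Hom_G(M,W_\bk)\leq\dim_KT_\bk[1/p]\leq\dim_\FF T_\bk/\varpi .
\end{equation}

Let $\mathfrak b\subset\FF[x]$ be the ideal generated by $J$ and the $\Phi(x_i)^{q_i}$. It does not depend on $\bk$. By Proposition \ref{symbol}, $T_\bk/\varpi$ is a quotient of $\FF[x]/(\mathfrak b+(x_{i,X}^{k_i+1})_{i,X})$. By Lemma \ref{initial}, we may apply Lemma \ref{transverse} to the zero set of $J$, with $\delta=3r-c$. Since dimensions are integers, we obtain
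\[
\dim\FF[x]/\mathfrak b\leq2r-\lceil c/2\rceil .
\]
Lemma \ref{count} now bounds the right hand side of \eqref{reduce} by $O(\Delta(\bk)^2/m(\bk)^{\lceil c/2\rceil})$.
\end{proof}

The examples for part (2) are built from the following one.

\begin{prop}\label{example}
Let $p\geq5$ and $r=2$. There is a finitely generated $\QQ_p[[G]]$-module $M_0$ of codimension at least $2$ such that $\dim H_0(G,M_0\otimes W_{(k,k)})\geq k+1$ for all $k$.
\end{prop}

\begin{proof}
We may construct $M_0$ over a finite extension $K$ of $\QQ_p$ and then restrict scalars. We again write $\cO$, $\varpi$ and $\FF$. Let $\tau$ be an absolutely irreducible supersingular representation of $\GL_2(\QQ_p)$ over $\FF$, with trivial central character. Let $P$ be the projective envelope of $\tau^\vee$ in the category dual to that of locally admissible $\cO$-torsion representations with trivial central character. We use three known results.
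\begin{itemize}
\item The ring $R=\End(P)$ is a power series ring over $\cO$ in three variables, and $P/\fm_RP\simeq\tau^\vee$ \cite[\S6]{Pas13}.
\item There is an injective endomorphism $z\in R$ such that $P'=P/zP$ is a non-zero finitely generated projective $\cO[[\mathrm{PGL}_2(\ZZ_p)]]$-module \cite[Thm 5.2]{Pas15}.
\item The module $\tau^\vee$ has dimension $1$; that is, its coinvariants under the $n$-th principal congruence subgroup have dimension $\asymp p^n$ \cite{Mor13}.
\end{itemize}
In particular $P'$ is free of some rank $\rho\geq1$ over $\cO[[G_1]]$.

The element $z$ is not a unit. It is not divisible by $\varpi$ either: if $z=\varpi z'$, then $z'P=\varpi z'P$ because $P'$ is torsion free, and this forces $z=0$. So we can choose $x,y\in\fm_R$ such that $R/(\varpi,z,x,y)$ is Artinian. Then $P'/(\varpi,x,y)P'$ is a finite extension of copies of $\tau^\vee$, and it has dimension at most $1$. Define
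\[
M^\circ=(P'\mathbin{\widehat\otimes}_\cO P')/(x\otimes1-1\otimes x,\ y\otimes1-1\otimes y),\qquad M_0=M^\circ[1/p].
\]

Put $\oM=M^\circ/\varpi$, and let $x,y$ act on it through the first factor. The module $\oM/(x,y)\oM$ is the completed tensor square of $P'/(\varpi,x,y)P'$, so it has dimension at most $2$. Both $x$ and $y$ act nilpotently on the finite space $\oM/\fn\oM$. Hence there is an $a$ such that $x^{an}$ and $y^{an}$ kill $\oM/\fn^n\oM$ for all $n$. Filtering by the monomials in $x$ and $y$, we find
\[
\dim\oM/\fn^n\oM\leq(an)^2\dim\oM/(\fn^n,x,y)\oM\ll n^4 .
\]
The same bound holds for the reduction of the torsion free quotient of $M^\circ$. Since $\dim G=6$, the module $M_0$ has codimension at least $2$.

Put $A=H_0(G_1,P'\otimes\Sym^kK^2)$. It has dimension $\rho(k+1)$, and $x,y$ act on it by commuting operators. We have
\[
H_0(G,M_0\otimes W_{(k,k)})=A\otimes_{K[x,y]}A .
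\]
The condition $\dim A\otimes_{K[x,y]}A\geq\dim A$ is Zariski closed in the pair $(x,y)$. It holds when $x$ and $y$ are simultaneously diagonalisable. By the theorem of Motzkin and Taussky \cite{MT55}, such pairs are dense in the variety of commuting pairs over $\overline K$. So the condition holds for every commuting pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} (2)]
Over a single factor, the module $M_1=\QQ_p[[G_1]]/\QQ_p[[G_1]]b_{1,e}$ has codimension $1$. The space $\Hom_{G_1}(M_1,\Sym^k)$ is the highest weight line, so it has dimension $1$.

Form the completed external tensor product of $\lfloor c/2\rfloor$ copies of $M_0$, one copy of $M_1$ if $c$ is odd, and $r-c$ copies of $\QQ_p[[G_1]]$. Under this product dimensions add and multiplicities multiply. So the resulting module has codimension at least $c$, and its multiplicity in parallel weight $k$ is at least
\[
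(k+1)^{\lfloor c/2\rfloor+r-c}=(k+1)^{r-\lceil c/2\rceil}.\qedhere
\]
\end{proof}

\section{Global automorphic consequences}\label{global app}

We use the notation of \S\ref{intro}.

\begin{proof}[Proof of Theorems \ref{global} and \ref{global G}]
Let $W$ be an algebraic representation of $\GG$. Since $\GG$ is split over $\QQ_p$, our isomorphism $\mathbb C\simeq\overline\QQ_p$ lets us regard $W$ as a representation over $\QQ_p$. By transfer, the homology of $Y(K_f)$ is a Hecke stable direct summand of that of $Y(K^pG)$. So we may assume that $K_f=K^pG$.

There is a $\TT$-equivariant spectral sequence (\cite{Eme06}, \cite{CE09}; see also \cite[\S7]{Fu24})
\begin{equation}\label{ss}
E^2_{i,j}=H_i(G,\wH_j\otimes W)\Longrightarrow H_{i+j}(Y(K_f),W).
\end{equation}
Localise it at $\fm$. By hypothesis the rows $j<q_0$ vanish, so
\[
H_{q_0}(Y(K_f),W)_\fm\simeq H_0(G,\wH_{q_0,\fm}\otimes W).
\]
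Theorem \ref{global G} now follows from Theorem \ref{local G}.

In the situation of Theorem \ref{global}, we have $\GG(\QQ_p)=\SL_2(\QQ_p)^r$. The space $S_\bk(K_f)$ embeds in $H^{q_0}(Y(K_f),W_\bk)$, which is dual to $H_{q_0}(Y(K_f),W_\bk)$. We normalise the Hecke action on homology so that this duality is $\TT$-equivariant. Theorem \ref{local} (1) then gives the required bound.
\end{proof}

Corollary \ref{cor} is the case $c=l_0=r_2$.

\begin{rem}
Without the vanishing hypothesis one still has the following statement. Let $\mathfrak e\subset\TT$ be the annihilator of $\bigoplus_{j<q_0}\wH_j$. By \eqref{ss}, a power of $\mathfrak e$ kills the cokernel of
\[
H_0(G,\wH_{q_0}\otimes W)\longrightarrow H_{q_0}(Y(K_f),W).
\]
Take $c$ to be the codimension of $\wH_{q_0}$. Then the bounds of Theorems \ref{global} and \ref{global G} hold for the sum of the generalised eigenspaces of all Hecke eigensystems which do not vanish on $\mathfrak e$.
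\end{rem}

\end{document}
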